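\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\gtm}{\mathfrak m}
\newcommand{\os}{{\overline s}}
\newcommand{\oE}{{\overline E}}
\newcommand{\st}{{\rm st}}

\newtheorem{theorsect}{Theorem}[section]
\newtheorem{lemsect}[theorsect]{Lemma}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{remsect}[theorsect]{Remark}

\begin{document}

\title{Stable modification via maximal valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
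We give a short proof of Temkin's stable modification theorem for multipointed relative curves, which need not be proper or separated. The stable reduction theorem is not assumed: it is reproved along the way, over valuation rings of any height. The main step takes place over a maximal valued field, where a dimension count in Riemann--Roch spaces and an argument with a chain of discs replace analytic geometry, the study of wild ramification and induction on height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The motivation}
Temkin's stable modification theorem \cite{Tem} extends the stable reduction theorem of Deligne and Mumford \cite{DM} and de Jong's theorem on families of proper curves \cite{dJ}. It removes the properness assumption and singles out a minimal semi-stable modification. Temkin's proof is independent of both earlier results. It rests on a uniformization theorem for one-dimensional valued fields, whose hardest case, that of type $4$, needs a close analysis of immediate extensions of degree $p$.

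The purpose of this paper is to prove the same theorem, with the same independence, by a much shorter route. The existence of a semi-stable model descends easily along an immediate extension of an algebraically closed ground field. So we may work over a maximal field, where type $4$ does not occur and every finite-dimensional normed space has an orthogonal basis. These two properties turn out to be all that is needed.

\subsection{The main results}\label{mainsubsec}
We use the terminology of \cite{Tem}. A {\em multipointed curve} $(C,D)$ over a scheme $S$ is an $S$-scheme $C$ with a closed subscheme $D$, both flat and finitely presented over $S$, of pure relative dimensions one and zero. It is {\em semi-stable} if the only singularities of the geometric fibers of $C$ are nodes, and $D$ is \'etale over $S$ and lies in the smooth locus. A morphism $f:(Y,D_Y)\to(C,D)$ of multipointed curves is a {\em modification} if each of $Y\to C$ and $D_Y\to D$ is proper and identifies schematically dense open subschemes. It is called semi-stable if its source is. In that case an irreducible component of a geometric fiber $Y_\os$ is {\em exceptional} if it is a projective line, is contracted by $f$, and contains at most two points that are nodes of $Y_\os$ or lie on $D_Y$. A semi-stable modification without exceptional components is {\em stable}.

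We need some standard facts on families of nodal curves; see \cite[\S1]{Kn} and \cite[Tag 0C58]{St}. Semi-stability is an open condition on the source of a flat finitely presented family. Near a node, a semi-stable curve has the \'etale local form $uv=a$, with $a$ a function on the base. A semi-stable $(Y,D_Y)$ carries the invertible sheaf
$$\omega_Y:=\omega_{Y/S}(D_Y),$$
which is compatible with base change and \'etale localization. It equals $\Omega^1_{Y/S}(D_Y)$ on the smooth locus and is generated by $du/u=-dv/v$ at a node.

\begin{theorsect}[Stable Modification Theorem: projectivity]\label{projth}
Over any base $S$, a semi-stable modification $f:(Y,D_Y)\to(C,D)$ is stable if and only if $\omega_Y$ is $f$-ample. In particular, stable modifications are projective.
\end{theorsect}

We prove this at once, starting with a lemma that will be used again.

\begin{lemsect}\label{complem}
A modification $f$ contracts no connected component of a geometric fiber $Y_\os$.
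\end{lemsect}
\begin{proof}
Suppose that it contracts one. We may take $S$ and $C$ affine, so that $f$ comes from a proper morphism $Y_0\to C_0$ of schemes of finite type over a noetherian scheme $S_0$. The image $Z\subset Y_0$ of our component is a connected component of a fiber over $S_0$, and it is contracted in $C_0$. Let $Y_0\to C'\to C_0$ be the Stein factorization. Then $Z$ is the preimage of a point of $C'$. This point is isolated in its fiber over $S_0$, so it has a neighborhood $N$ that is quasi-finite over $S_0$. Since $Y\to S$ is nowhere quasi-finite, $f$ is nowhere quasi-finite on the preimage of $N$ in $Y$. But this non-empty open set meets the dense open set on which $f$ is an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projth}]
Ampleness can be tested on the fibers of $f$ by \cite[$\rm IV_3$, 9.6.5]{EGA}. So $\omega_Y$ is $f$-ample if and only if it has positive degree on each contracted component $E$ of each $Y_\os$. This degree is $2p_a(E)-2+n$, where $n$ counts the points of $E$ lying on $D_Y$ or on other components. Lemma \ref{complem} gives $n\ge1$. Hence the degree fails to be positive exactly when $p_a(E)=0$ and $n\le 2$, that is, when $E$ is exceptional.
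\end{proof}

From now on the base is integral, quasi-compact and quasi-separated, and $\eta$ denotes its generic point. An {\em $\eta$-modification} is a modification that is an isomorphism over $\eta$. By flatness and finite presentation, any proper morphism of multipointed curves that is an isomorphism over $\eta$ is an $\eta$-modification. Since $D_Y$ is then the schematic closure of $D_\eta$, we often omit it from the notation. There is at most one $C$-morphism between two $\eta$-modifications, and it respects these closures.

\begin{theorsect}[Stable Modification Theorem: uniqueness]\label{uniqth}
Let $S$ be normal and let $(C_\st,D_\st)$ be a stable $\eta$-modification of $(C,D)$. Then every semi-stable $\eta$-modification of $(C,D)$ factors uniquely through $(C_\st,D_\st)$.
\end{theorsect}

\begin{theorsect}[Stable Modification Theorem: existence]\label{existth}
Let $(C,D)$ be a multipointed $S$-curve whose generic fiber is semi-stable. Then $(C,D)\times_SS'$ has a stable $\eta$-modification for some generically \'etale alteration $S'\to S$.
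\end{theorsect}

Here a generically \'etale alteration is a proper dominant morphism of integral schemes with finite separable extension of function fields. The three theorems are \cite[1.1, 1.2, 1.5]{Tem}. It follows formally that over a normal base $C_\st$ is unique up to unique isomorphism, coincides with $C$ over the semi-stable locus of $(C,D)$, and inherits the automorphisms of $(C,D)\to S$.

\begin{remsect}
The statement of \cite[1.2]{Tem} speaks of all semi-stable modifications, while its proof, through \cite[5.2]{Tem}, concerns $\eta$-modifications. The two classes agree when $C_\eta$ is smooth. In general the statement has to be read as in Theorem \ref{uniqth}, as the following example shows.

Let $S=\Spec\bfQ[[\pi]]$, let $D=\emptyset$, and let $C$ be given by $y^2=x^2(x+\pi^2)$. The normalization $\nu:\bfA^1_S\to C$, with coordinate $z=y/x$, is a semi-stable modification. Blowing up $(z,\pi)$ and gluing the sections $z=\pm\pi$ gives a stable $\eta$-modification. These sections are disjoint in the normalization of $C_\st$ but meet in $\bfA^1_S$. So $\nu$ does not factor through $C_\st$.
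\end{remsect}

\subsection{Overview}
Let $X$ be a smooth projective curve over an algebraically closed maximal field, presented as a cover of $\bfP^1$. In \S\ref{fieldsec} we apply orthogonal bases to the Riemann--Roch spaces of $X$. This shows that normalized models have reduced special fiber, and that there is no defect over a valuation defined by a cut in the value group. In \S\ref{curvesec} we deduce that every cut is surrounded by an annulus over which the normalized model has only nodes. A maximal chain of discs over which $X$ cannot be resolved would have a center, and hence would define a cut; the annulus around that cut gives a contradiction. This proves semi-stable reduction, which we then descend to all separably closed valued fields.

In \S\ref{downsec} we work over a normal noetherian base. We show that local semi-stable modifications determine a global stable one, namely $\Proj$ of their common pluricanonical algebra. Compactness of the space of valuations finishes the proof in \S\ref{mainsec}.

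Several ideas are borrowed. The reduction to valuation rings, and the use of uniqueness to glue local solutions, are Temkin's. The closest precedent for \S\ref{curvesec} is the proof of Arzdorf and Wewers \cite{ArW}, who blow up a model of $\bfP^1$, normalize it in a cover, and study shrinking discs, crediting the last idea to Raynaud. Passing to a maximal field is an old device in non-archimedean geometry, which we associate with van der Put \cite{Put}. Comparing Riemann--Roch spaces with their reductions is the basic method in the theory of constant reductions; see \cite{GMP} and \cite{Gr}. The contraction in \S\ref{downsec} follows Knudsen \cite{Kn}; for projective models over a Dedekind base its outcome is Liu's stable hull \cite{Liu}. Appendix \ref{app} compares the proof with the earlier ones.

\section{Function fields over a maximal field}\label{fieldsec}

\subsection{Background on valued fields}
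Valuations are written multiplicatively and may have any height. An extension of valued fields is {\em immediate} if it changes neither the value group nor the residue field. A valued field is {\em maximal} if it has no proper immediate extension. We use the following classical facts.

\begin{itemize}
\item[(V1)] Every valued field has an immediate extension that is maximal \cite{Kr}. In a maximal field, every chain of closed balls has a common point \cite[Theorem 4]{Kap}.
\item[(V2)] A valuation has finitely many extensions to a field extension of degree $d$, and their ramification indices and residue degrees satisfy $\sum e_jf_j\le d$. Their rings are the localizations, at the maximal ideals, of the integral closure of the given valuation ring. In a normal extension they are conjugate \cite[VI, \S8]{Bou}.
\item[(V3)] A normal local domain is the intersection of the valuation rings of its fraction field that dominate it \cite[VI, \S1.3]{Bou}.
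\item[(V4)] The valuation rings of a field $F$ form a closed, hence compact, subset of $\{0,1\}^F$. In this topology each condition $|a|\le|b|$ is open and closed.
\item[(V5)] A flat algebra of finite type over a valuation ring is finitely presented \cite[I, 3.4.7]{RG}.
\end{itemize}

Until the end of \S\ref{discsec}, $K$ is an algebraically closed maximal field with non-trivial valuation. We write $R$, $\gtm$, $k$ and $\Gamma$ for its valuation ring, maximal ideal, residue field and value group. Thus $k$ is algebraically closed and $\Gamma$ is divisible. Valuations on extensions of $K$ are understood to extend that of $K$.

Note that (V1) holds for chains of cosets of arbitrary $R$-submodules of $K$, and in particular for chains of open balls. Indeed, between two cosets $a+I\subsetneq a+J$ lies the closed ball $a+cR$, for any $c\in J\setminus I$. The next lemma is well known; see for example \cite{Ba}.

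\begin{lem}\label{orthlem}
Let $V$ be a finite-dimensional $K$-vector space with an ultrametric norm taking values in an ordered group containing $\Gamma$. Then $V$ has an orthogonal basis, that is, a basis $(v_i)$ with $\|\sum a_iv_i\|=\max|a_i|\|v_i\|$ for all $a_i\in K$.
\end{lem}
\begin{proof}
Let $W\subset V$ be a subspace with an orthogonal basis, and let $v\notin W$. For $w\in W$ put
$$B_w=\{w'\in W:\|v-w'\|\le\|v-w\|\}=\{w'\in W:\|w'-w\|\le\|v-w\|\}.$$
By the first description these sets form a chain. By the second, each is a product of cosets of $R$-submodules of $K$ in the given coordinates. So they have a common point $w_0$. The vector $v-w_0$ has least norm in $v+W$, and therefore extends the orthogonal basis of $W$.
\end{proof}

\subsection{Two consequences of orthogonality}
Let $X$ be a connected smooth projective $K$-curve with function field $F$. Fix $t\in F\setminus K$ and put $d=[F:K(t)]$. We do not require $F/K(t)$ to be separable. Let $A_n\subset F$ be the space of functions whose polar divisor is at most $n$ times that of $t$. Riemann's inequality gives
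\begin{equation}\label{riemann}
\dim_KA_n\ge nd+1-{\rm genus}(X).
\end{equation}
For $g\in F$, let $T^d+c_1T^{d-1}+\dots+c_d$ be its characteristic polynomial over $K(t)$. Then $g\in A_n$ if and only if $g$ is integral over $K[t]$ and $g/t^n$ is integral over $K[1/t]$. This means that each $c_i$ is a polynomial of degree at most $in$.

Let $w$ be a valuation of $K(t)$, with extensions $w_1,\dots,w_l$ to $F$. By (V2), the $|g|_{w_j}$ are the values of the roots of the characteristic polynomial. Hence
\begin{equation}\label{norm}
\|g\|:=\max_j|g|_{w_j}=\max_i|c_i|_w^{1/i}.
\end{equation}
We apply Lemma \ref{orthlem} to this norm on $A_n$, for two choices of $w$.

A {\em cut} is a partition $\Gamma=\Gamma_-\sqcup\Gamma_+$ with $\Gamma_-<\Gamma_+$ and $\Gamma_+\neq\emptyset$. We allow $\Gamma_-$ to be empty. Order the group $\Gamma\times\rho^\bfZ$ so that $\Gamma_-<\rho<\Gamma_+$, and define the {\em valuation of the cut} by $|\sum a_it^i|_w=\max|a_i|\rho^i$. It is the only valuation of $K(t)$ with $\Gamma_-<|t|<\Gamma_+$, because this condition forces non-zero monomials of different degrees to have different values. Its residue field is $k$. So each extension $w_j$ has residue field $k$ and value group $\Gamma\times\rho^{\frac1{e_j}\bfZ}$ for some $e_j\ge1$.

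\begin{lem}\label{cutlem}
For the valuation of a cut, $\sum_je_j\ge d$.
\end{lem}
\begin{proof}
Choose an orthogonal basis of $A_n$. By \eqref{norm} we can scale it so that each vector has norm $\rho^q$ for a rational number $q\in[0,n]$. For a fixed $q$, orthogonality says that the basis vectors of norm $\rho^q$ have linearly independent images in the $k$-vector space
$$\bigoplus_j\ \{g\in F:|g|_{w_j}\le\rho^q\}\big/\{g\in F:|g|_{w_j}<\rho^q\}.$$
The $j$-th summand has dimension one if $e_jq\in\bfZ$, and vanishes otherwise. Summing over $q$ gives $\dim_KA_n\le\sum_j(ne_j+1)$. Now compare with \eqref{riemann} and let $n$ grow.
\end{proof}

\begin{lem}\label{redlem}
Let $P\subset\bfP^N_R$ be an integral $R$-flat closed subscheme, and suppose that $F$ is a finite extension of its function field over $K$.

(i) There is a finite dominant morphism $P\to\bfP^1_R$.

(ii) The normalization $Y$ of $P$ in $F$ is finite over $P$. It is flat and finitely presented over $R$, and $Y_k$ is reduced.
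\end{lem}
\begin{proof}
(i) By flatness and (V5), $P_k$ is a curve. Choose two linear forms with no common zero on $P_k$ and lift them to $R$. By properness the lifts have no common zero on $P$. They define a morphism to $\bfP^1_R$ that is proper and affine, hence finite.

(ii) By (i) we may assume that $P=\bfP^1_R$, and we take $t$ to be its coordinate. Let $w$ be the Gauss valuation $|\sum a_it^i|_w=\max|a_i|$. The residue fields $k_j$ of the $w_j$ are finite over $k(t)$. Put $A_n^\circ=\{g\in A_n:\|g\|\le1\}$. The norm takes its non-zero values in $\Gamma$, so $A_n$ has an orthonormal basis. Therefore $A_n^\circ$ is a finite free $R$-module, and $A_n^\circ/\gtm A_n^\circ$ embeds in $\prod k_j$.

Consider the graded ring $A=\bigoplus_{n\ge 0} A_n^\circ z^n\subset F[z]$. By \eqref{norm} it is integral over $R[z,tz]$. The ring $A/\gtm A$ embeds in $\prod k_j[z]$. So it is reduced, and it lies in the integral closure of $k[z,tz]$ in $\prod k_j(z)$, which is a finite module. Lift finitely many homogeneous generators of the $k[z,tz]$-module $A/\gtm A$. By Nakayama's lemma in each degree, the lifts generate $A$ over $R[z,tz]$.

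Thus $\Proj A$ is finite over $\bfP^1_R$ and has reduced special fiber. Its two standard charts have rings $\bigcup A_n^\circ$ and $\bigcup t^{-n}A_n^\circ$. By \eqref{norm} these consist of the $g$ with all $c_i$ in $R[t]$, respectively in $R[1/t]$. So they are the integral closures of $R[t]$ and $R[1/t]$, and $Y=\Proj A$. Finally, $Y$ is torsion-free over $R$, hence flat, and (V5) applies.
\end{proof}

Both statements are instances of known theorems, namely the generalized stability theorem \cite{Kuh} and the reduced fiber theorem \cite{BLR}. Maximality of $K$ is what makes direct proofs possible.

\section{Semi-stable curves over valuation rings}\label{curvesec}

\subsection{Models of the line}\label{modelsec}
We keep the cover $t:X\to\bfP^1_K$ and fix a finite set $\Sigma\subset X(K)$ of marked points. A {\em model} is a flat projective $R$-scheme $P$ with generic fiber $\bfP^1_K$. Let $Y$ be its normalization in $F$. We call a closed point $p\in P$ {\em good} if each point of $Y$ above $p$ is
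\begin{itemize}
\item either a smooth point of $Y_k$ to which at most one marked point specializes,
\item or a node of $Y_k$ to which no marked point specializes.
\end{itemize}
This depends only on the subring $\calO_{P,p}\subset K(t)$, so we also speak of good local rings. By Lemma \ref{redlem}, $Y_k$ is generically smooth. Hence {\em all but finitely many closed points of any model are good}.

Let $a\in K$, and let $r'<r$ be elements of $\Gamma\cup\{0\}$. Choose $c,c'\in K$ with $|c|=r$ and $|c'|=r'$, and put
$$x=\frac{t-a}{c},\qquad x'=\frac{c'}{t-a},\qquad\calO(a,r',r)=R[x,x']_{(\gtm,x,x')}.$$
If $r'=0$ then $R[x,x']=R[x]$, and $\calO(a,0,r)$ depends only on the {\em disc} $B(a,r)=\{b\in K:|b-a|<r\}$. If $r'\ne0$ then $R[x,x']=R[x^{\pm1}]\cap R[x'^{\pm1}]$, and its special fiber is given by $xx'=0$. In both cases $\calO(a,r',r)$ is normal, and a valuation dominates it if and only if $r'<|t-a|<r$.

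Suppose that a closed point $p$ of a model $P$ has local ring $\calO(a,0,r)$, and let $0<r'<r$. Blow up the ideal generated by $\pi=c'/c$ and the ideal of the section $t=a$. The result is a model, and it agrees with $P$ near every closed point other than $p$. The blow up of $(x,\pi)$ in $R[x]$ has the charts $R[x/\pi]$ and $R[x,\pi/x]$. So the closed points above $p$ have the local rings
\begin{equation}\label{blowup}
\calO(a,r',r)\qquad\text{and}\qquad\calO(b,0,r')\ \text{ for }\ |b-a|\le r'.
\end{equation}

\subsection{Good annuli}
The following proposition is an algebraic relative of \cite[Lemma 2.4]{BL}.

\begin{prop}\label{annprop}
For any cut there are $r'\in\Gamma_-\cup\{0\}$ and $r''\in\Gamma_+$ such that $\calO(0,r',r)$ is good for all $r\in\Gamma_+$ with $r\le r''$.
\end{prop}
\begin{proof}
Step 1. {\sl Choice of $r'$ and $r''$.} Let $w_1,\dots,w_l$ be the extensions to $F$ of the valuation of the cut. Choose $u_j\in F$ with $|u_j|_{w_j}=\rho^{1/e_j}$. Choose $\lambda_1,\dots,\lambda_l\in R$ with distinct residues. By (V2) and the Chinese remainder theorem, there is $h\in F$ with $|h-\lambda_j|_{w_j}<1$ for all $j$. Let $\Omega_j$ be the set of valuations of $F$ for which
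$$|h-\lambda_j|<1\qquad\text{and}\qquad|u_j|^{e_j}=|t|.$$
It is an open neighborhood of $w_j$ in the compact space (V4) of valuations of $F$ extending that of $K$. The closed sets $\{r'<|t|<r''\}$, for $r'\in\Gamma_-\cup\{0\}$ and $r''\in\Gamma_+$, form a filtered family with intersection $\{w_1,\dots,w_l\}$. So one of them lies in $\bigcup\Omega_j$. Shrinking it, we may assume that no $q\in\Sigma$ satisfies $r'<|t(q)|<r''$, and that $r'=0$ only if $\Gamma_-=\emptyset$.

Step 2. {\sl Roots of the coordinates.} Fix $r\in\Gamma_+$ with $r\le r''$. Let $p\in P$ be a point of a model with local ring $\calO(0,r',r)$, and let $y\in Y$ lie above $p$. Every valuation dominating $\calO_{Y,y}$ belongs to $\bigcup\Omega_j$. So $h\in\calO_{Y,y}$ by (V3), and $h(y)$ is the residue of a unique $\lambda_j$. We call $j$ the {\em index} of $y$. All valuations dominating $\calO_{Y,y}$ then belong to this $\Omega_j$.

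Choose $b,b'\in K$ with $|b|^{e_j}=r$ and $|b'|^{e_j}=r'$. By (V3) again, $\alpha=u_j/b$ and $\alpha'=b'/u_j$ lie in the maximal ideal of $\calO_{Y,y}$, and
\begin{equation}\label{roots}
x=\text{unit}\cdot\alpha^{e_j},\qquad x'=\text{unit}\cdot\alpha'^{\,e_j}.
\end{equation}
Every index occurs, since the center $y_j\in Y$ of $w_j$ lies above $p$ and has index $j$.

Step 3. {\sl Counting branches.} Let $\Lambda$ be the component of $P_k$ through $p$ on which $x$ is a coordinate. The local ring of $P$ at the generic point of $\Lambda$ is the valuation ring $R[x]_{\gtm R[x]}$. So, by (V2), the components of $Y_k$ over $\Lambda$ have total degree at most $d$ over $\Lambda$.

Consider the branches of these components at points above $p$, that is, the points of their normalizations above $p$. The orders of $x$ on these branches add up to that total degree. Since $\calO_{P,p}$ is normal, the going down theorem provides at least one such branch at each $y$ above $p$. At a point of index $j$, the order of $x$ is $e_j\cdot{\rm ord}(\alpha)\ge e_j$ by \eqref{roots}. Together with Lemma \ref{cutlem} this gives
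$$d\le\sum_je_j\le\sum_{\text{branches}}{\rm ord}(x)\le d.$$
So equality holds throughout. The only points above $p$ are $y_1,\dots,y_l$, each has exactly one branch over $\Lambda$, and $\alpha$ is a uniformizer on that branch.

Step 4. {\sl The points $y_j$.} As $Y_k$ is reduced, its completed local ring at $y_j$ embeds in the product of the completed rings of its branches.

Suppose that $r'\neq0$. Step 3 also applies to the second component of $P_k$ through $p$, with $x'$ and $\alpha'$. So $y_j$ has exactly two branches. By \eqref{roots}, $\alpha'$ vanishes on the first and $\alpha$ on the second. The completed local ring is therefore a complete local $k$-subalgebra of $k[[\alpha]]\times k[[\alpha']]$ containing $(\alpha,0)$ and $(0,\alpha')$. It must be $k[[\alpha,\alpha']]/(\alpha\alpha')$, so $y_j$ is a node. By Step 1 no marked point specializes to it.

Suppose that $r'=0$. There is one branch, the completed local ring is $k[[\alpha]]$, and $y_j$ is smooth. If a marked point $q$ specializes above $p$, then $t(q)=0$ by Step 1. Compose the discrete valuation of $F$ at $q$ with the valuation of $K$. The result has $|t|<\Gamma$, so it is one of the $w_j$ because $\Gamma_-=\emptyset$. Its center $y_j$ is the specialization of $q$. Distinct points $q$ give distinct $w_j$, and hence distinct $y_j$.
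\end{proof}

\subsection{Resolving discs}\label{discsec}

\begin{theor}\label{modelth}
There is a model $P\to\bfP^1_R$ all of whose closed points are good.
\end{theor}
\begin{proof}
Call a closed point $p$ of a model $P$ {\em resolvable} if there is a morphism of models $P'\to P$ that is an isomorphism near every other closed point of $P$, and such that all closed points above $p$ are good. Call a disc $B(a,r)$ resolvable if every point with local ring $\calO(a,0,r)$, on any model, is resolvable. Only finitely many closed points of $\bfP^1_R$ are not good, and after a change of $t$ by ${\rm GL}_2(R)$ any one of them has local ring $\calO(0,0,1)$. So it suffices to show that all discs are resolvable.

Assume the contrary, and choose a maximal chain of non-resolvable discs by Zorn's lemma. By (V1) its members have a common point, which we move to $0$. So the chain consists of the discs $B(0,r)$ with $r$ in a non-empty set $I\subset\Gamma$. Consider the cut with $\Gamma_-=\{\gamma\in\Gamma:\gamma<I\}$. Take $r'$ and $r''$ from Proposition \ref{annprop} and choose $r\in I$ with $r\le r''$. Then $\calO(0,r',r)$ is good.

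If $r'=0$, this already contradicts the choice of $B(0,r)$. Otherwise, each disc $B(b,r')$ with $|b|\le r'$ is strictly contained in every member of the chain, and so is resolvable by maximality. Given a point $p$ with local ring $\calO(0,0,r)$, perform the blow up \eqref{blowup}. All closed points above $p$ are then resolvable, and all but finitely many are good. Resolving the remaining ones in turn resolves $p$. So $B(0,r)$ is resolvable, a contradiction.
\end{proof}

\subsection{Descent to separably closed fields}
We now drop the standing assumptions on $K$.

\begin{prop}\label{valprop}
Let $R$ be a valuation ring with separably closed fraction field $K$. Then every affine multipointed $R$-curve $(C,D)$ with semi-stable generic fiber has a semi-stable $\eta$-modification.
\end{prop}
\begin{proof}
There is nothing to prove if $R=K$, so let the valuation be non-trivial.

Step 1. {\sl The field $K$ is algebraically closed and maximal.} Embed $C$ as a closed subscheme of $\bfA^N_R\subset\bfP^N_R$. Let $X=\bigsqcup X_i$ be the smooth compactification of the normalization of $C_\eta$, with $X_i$ connected. Mark the points of $D_\eta$ and the preimages of the nodes. Let $C_i\subset\bfP^N_R$ be the closure of the image of $X_i$, and choose a finite morphism $C_i\to\bfP^1_R$ by Lemma \ref{redlem}(i). Apply Theorem \ref{modelth} to the induced cover $X_i\to\bfP^1_K$, and let $Y_i$ be the normalization of the resulting model in $K(X_i)$.

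The scheme $Y_i$ maps to the normalization of $\bfP^1_R$ in $K(X_i)$, and hence to $C_i$. It is a projective semi-stable $R$-curve on which the marked points extend to disjoint sections of the smooth locus. Indeed, these conditions are open and hold along the special fiber.

On $\bigsqcup Y_i$, glue the two sections coming from each node of $C_\eta$. By \cite[Theorem 3.4]{Kn}, the pushout identifying two disjoint smooth sections of a proper semi-stable curve exists, is again a proper semi-stable curve, and is given on geometric fibers by identifying the two points. The morphism to $\bfP^N_R$ descends to the glued curve, because it agrees on the sections of each pair. Let $Y$ be the preimage of $\bfA^N_R$, and let $D_Y$ be the part of the remaining marked sections that lies in $Y$. The generic fiber of $(Y,D_Y)$ is $(C_\eta,D_\eta)$. By flatness, the proper morphism $Y\to\bfA^N_R$ factors through $C$ and takes $D_Y$ to $D$. This is the required $\eta$-modification.

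Step 2. {\sl The field $K$ is algebraically closed.} Let $K'$ be a maximal immediate extension of $K$, with valuation ring $R'$. Its value group is divisible and its residue field is algebraically closed. So its algebraic extensions are immediate, and $K'$ is algebraically closed. Step 1 gives a semi-stable $\eta$-modification of $(C,D)\otimes R'$. It becomes an isomorphism after inverting some non-zero $\pi\in R'$, and we can take $\pi\in R$ since the value groups agree.

By the limit theorems \cite[$\rm IV_3$, \S8 and 11.2.6]{EGA}, it comes from a proper morphism $(Y,D_Y)\to(C,D)\otimes A$ with semi-stable source that is an isomorphism over $A[1/\pi]$. Here $A\subset R'$ is a finitely generated $R$-subalgebra. Base change along any $R$-algebra homomorphism $A\to R$ then gives what we want. It remains to find such a homomorphism.

The $R$-algebra $A$ is faithfully flat, and finitely presented by (V5). So by \cite[$\rm IV_4$, 17.16.2]{EGA} some faithfully flat, locally quasi-finite $R$-scheme $T$ maps to $\Spec A$. Take $\tau\in T$ over the closed point of $\Spec R$, and a generization of $\tau$ over the generic point. The latter has residue field $K$. The image of $\calO_{T,\tau}$ in $K$ is a local ring dominating $R$, so it equals $R$. This yields $A\to R$.

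Step 3. {\sl The general case.} We may assume that $K$ has characteristic $p>0$. Let $K^a$ be its algebraic closure and $R^a$ the valuation ring over $R$. We claim that
\begin{equation}\label{dense}
K^a=K+R^a.
\end{equation}
Let $a\in K^a$ with $|a|>1$, and choose a power $q>1$ of $p$ with $b=a^q\in K$. The separable polynomial $T^q-T/b-b$ has a root $z\in K$, and $(z-a)^q=z/b$. This equation forces $|z|\le|a|$, and then $|z-a|\le1$.

Step 2 gives a semi-stable $\eta$-modification $Y^a\to C\otimes R^a$. Identify the underlying spaces of $Y^a_\eta=C_\eta\otimes K^a$ and $C_\eta$. Let $Y$ be the space of $Y^a$ with the sheaf of rings
$$\calO_Y(V)=\calO_{Y^a}(V)\cap\calO_{C_\eta}(V_\eta).$$
Let $V=\Spec B^a$ be affine, and put $B=\calO_Y(V)$ and $B_\eta=\calO_{C_\eta}(V_\eta)$. Then $B^a\otimes_RK=B_\eta\otimes_KK^a$, so $B$ spans $B_\eta$ over $K$. We claim that $B\otimes_RR^a\to B^a$ is bijective. It is injective because $R^a$ is flat over $R$. By \eqref{dense}, any element of $B^a$ can be written as $\sum a_ib_i+\sum a_i'b_i$ with $b_i\in B$, $a_i\in K$ and $a'_i\in R^a$. The second sum lies in $B\otimes_RR^a$. So the first lies in $B^a\cap B_\eta=B$, which proves the claim.

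Every element of $B^a$ has a $p$-power in $B$, and $\calO_Y(\Spec B^a[1/b])=B[1/b]$ for $b\in B$. Hence $(V,\calO_Y)=\Spec B$. Thus $Y$ is a scheme with $Y\otimes_RR^a=Y^a$, and $Y^a\to C$ factors through $Y$. Let $D_Y$ be the schematic closure of $D_\eta$ in $Y$; its formation commutes with flat base change. By faithfully flat descent of properties of morphisms, $(Y,D_Y)$ is a semi-stable $\eta$-modification of $(C,D)$.
\end{proof}

\section{From semi-stable to stable modifications}\label{downsec}
In this section $S$ is normal, integral and noetherian, and $(C,D)$ is a multipointed $S$-curve with semi-stable generic fiber.

\subsection{Pluricanonical forms}
Let $f:Y\to C$ be a semi-stable $\eta$-modification and let $n\ge0$. By flatness, $f_*\omega_Y^n$ is a subsheaf of the direct image of $\omega_{C_\eta}^n$ under $C_\eta\to C$.

\begin{lem}\label{formlem}
This subsheaf does not depend on $Y$.
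\end{lem}
\begin{proof}
We may assume that $C$ is affine. Let $\sigma\in H^0(Y,\omega_Y^n)$, and let $Y'$ be another semi-stable $\eta$-modification. We show that $\sigma$ is regular on $Y'$. Being flat with Cohen--Macaulay fibers over a normal base, $Y'$ satisfies $(S_2)$. So it suffices to consider a point $\xi\in Y'\setminus Y'_\eta$ of codimension one. It is a generic point of the fiber over a point $s\in S$ of codimension one. Hence it lies in the smooth locus and outside $D_{Y'}$. The strict henselization $\calO$ of $\calO_{Y',\xi}$ is a discrete valuation ring, and a uniformizer $\pi$ of $\calO_{S,s}$ is a uniformizer of $\calO$.

Any non-zero $h\in\calO$ equals $\pi^mh_0$ with $h_0$ a unit. So the relative forms $dh$ and $dh/h=dh_0/h_0$ belong to $\omega_{Y'}\otimes\calO$. By properness, $\Spec\calO\to C$ lifts to $Y$. Since $\calO$ is strictly henselian, it lifts further to an \'etale chart on which $\omega_Y$ is generated by a form $dh$ or $dh/h$, where $h$ is a regular function with non-zero image in $\calO$. Namely, $h$ is a smooth coordinate, an equation of $D_Y$, or one of the two coordinates of a node. As $\sigma$ is a regular multiple of the $n$-th power of this generator, it lies in $\omega^n_{Y'}\otimes\calO$. So $\sigma$ is regular at $\xi$.
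\end{proof}

\subsection{Blowing down}
We recall a form of cohomology and base change; compare \cite[\S1]{Kn}.

\begin{lem}\label{bclem}
Let $g:Y\to V$ be a proper morphism of $S$-schemes of finite type with fibers of dimension at most one. Let $\calF$ be an $S$-flat coherent sheaf on $Y$, and suppose that $R^1(g_\os)_*\calF_\os=0$ for a geometric point $\os$ over $s\in S$. Then, on a neighborhood of $V_s$, the sheaf $g_*\calF$ is $S$-flat and commutes with any base change on $S$.
\end{lem}
\begin{proof}
Take $S$ and $V$ affine. Since $H^i(Y,\calF)=0$ for $i\ge2$, a \v{C}ech complex of $\calF$ can be truncated to a complex $M^0\to M^1$ of $S$-flat modules that computes cohomology after any base change. Its cokernel is a finite $\calO(V)$-module whose restriction to $V_s$ vanishes. So $M^0\to M^1$ is onto near $V_s$. There its kernel is flat and commutes with base change.
\end{proof}

\begin{lem}\label{downlem}
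Let $f:Y\to C$ be a semi-stable $\eta$-modification and let $x\in C$. After replacing $C$ by an \'etale neighborhood of $x$, the morphism $f$ factors through a stable $\eta$-modification.
\end{lem}
\begin{proof}
Let $s\in S$ be the image of $x$. We use induction on the number of one-dimensional components of the geometric fiber of $f$ over $x$. If none of them is exceptional, then $\omega_Y$ is ample on $f^{-1}(x)$ by the proof of Theorem \ref{projth}. It is then $f$-ample over a neighborhood of $x$ by \cite[$\rm III_1$, 4.7.1]{EGA}, and $f$ is stable there.

Otherwise, pass to an \'etale neighborhood over which the one-dimensional components $E,E_1,\dots,E_n$ of $f^{-1}(x)$ are geometrically irreducible over $k(x)$. Label them so that $E$ is geometrically exceptional. We will contract $E$.

Step 1. {\sl A line bundle.} Choose a closed point $p_i\in E_i$ that is smooth on $Y_s$, and lift a uniformizer of $\calO_{Y_s,p_i}$ to $\calO_{Y,p_i}$. Near $p_i$ the lift defines a Cartier divisor that is quasi-finite over $C$ at $p_i$. After a further \'etale localization, an open part $H_i$ of this divisor is finite over $C$ and meets $f^{-1}(x)$ only in $p_i$ \cite[$\rm IV_4$, 18.12.1]{EGA}. Being finite over $C$, the divisor $H_i$ is closed in $Y$. The sheaf $\calL=\calO_Y(\sum H_i)$ is trivial on $E$ and ample on each $E_i$. Shrink $C$ so that it is affine and $x$ is the only point of $C_s$ with one-dimensional fiber.

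Step 2. {\sl The contraction.} Write $Y_\os=\oE\cup W$, where $\oE$ is the union of the components over $E$ and $W$ is the union of the others. Put $N=\oE\cap W$. The curve $\oE$ is a disjoint union of exceptional components, one for each point of $C_\os$ over $x$. Each of them meets $W$ by Lemma \ref{complem}. We have an exact sequence
\begin{equation}\label{seq}
0\to\calO_W(-N)\to\calO_{Y_\os}\to\calO_\oE\to0,
\end{equation}
and $H^1(\oE,\calO_\oE)=0$. The sheaf $\calL|_W$ is ample over $C_\os$. Tensoring \eqref{seq} with $\calL^m$ for large $m$, we see that $R^1(f_\os)_*\calL_\os^m=0$ and that $\calL_\os^m$ is generated by sections relative to $C_\os$. By Lemma \ref{bclem}, these sections come from $Y$ locally on $C$. So, after shrinking $C$, the sheaf $\calL^m$ is globally generated and defines a morphism $Y\to\bfP^M_C$.

Let $Y\stackrel c\to Y'\to\bfP^M_C$ be its Stein factorization. Then $Y'\to C$ is proper and is an isomorphism over $\eta$. The only component of $Y_s$ contracted by $c$ is $E$.

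Step 3. {\sl Semi-stability.} The curve $W$ is finite over $Y'_\os$, so \eqref{seq} gives $R^1(c_\os)_*\calO_{Y_\os}=0$. By Lemma \ref{bclem}, $Y'$ is $S$-flat near $Y'_s$ and $\calO_{Y'_\os}=(c_\os)_*\calO_{Y_\os}$. By \eqref{seq} again, this is the sheaf of functions on $W$ that take equal values at points of $N$ lying on the same component of $\oE$.

If a component of $\oE$ meets $W$ twice, then it misses $D_Y$ and its image is a node. If it meets $W$ once, then it contains at most one point of $D_Y$ and its image is a smooth point. Thus the proper morphism $D_Y\to Y'$ induces, over $\os$, a closed immersion into the smooth locus of a nodal curve. After shrinking $C$ once more, $D_Y\to Y'$ is a closed immersion and $(Y',D_Y)$ is a semi-stable $\eta$-modification. It has one component fewer over $x$, so the induction hypothesis applies.
\end{proof}

\begin{prop}\label{glueprop}
Suppose that $C$ is covered by open subschemes that admit semi-stable $\eta$-modifications. Then $(C,D)$ has a unique stable $\eta$-modification, and every semi-stable $\eta$-modification factors through it.
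\end{prop}
\begin{proof}
By Lemma \ref{formlem}, the algebras $\bigoplus_{n\ge0}f_*\omega_Y^n$ of the local modifications glue to a quasi-coherent graded $\calO_C$-algebra $\calA$. Put $C_\st=\Proj\calA$. Its generic fiber is $C_\eta$, and we let $D_\st$ be the schematic closure of $D_\eta$. This construction commutes with \'etale base change on $C$.

If $f:Z\to C$ is any stable $\eta$-modification, then $Z=\Proj\bigoplus f_*\omega_Z^n$ by Theorem \ref{projth}. So $Z=C_\st$ by Lemma \ref{formlem}, which proves uniqueness. The same argument identifies the stable $\eta$-modifications provided by Lemma \ref{downlem} with the pullbacks of $C_\st$. Thus $(C_\st,D_\st)$ is a stable $\eta$-modification \'etale locally on $C$, and hence globally.

Finally, by Lemma \ref{downlem} any semi-stable $\eta$-modification maps to $C_\st$ \'etale locally on $C$. These morphisms are unique, so they glue.
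\end{proof}

\section{Proof of the main results}\label{mainsec}
By \cite[C.9]{TT}, $S$ is a filtered projective limit, with affine transition morphisms, of schemes $S_0$ of finite type over $\bfZ$. Replacing each $S_0$ by the schematic image of $S$, we may assume that it is integral and dominated by $S$. By the limit theorems \cite[$\rm IV_3$, \S8 and 11.2.6]{EGA}, multipointed curves and their semi-stable $\eta$-modifications come from some $S_0$. The same holds for stable $\eta$-modifications, because relative ampleness descends to some $S_0$ and Theorem \ref{projth} applies. Conversely, all these notions are preserved by dominant base change between integral schemes.

\begin{proof}[Proof of Theorem \ref{uniqth}]
Descend the curve and the two modifications to some $S_0$. As $S$ is normal, $S\to S_0$ factors through the normalization of $S_0$, which is again of finite type over $\bfZ$. Over this normalization, Proposition \ref{glueprop} gives the factorization, and we pull it back to $S$. Its uniqueness was noted in \S\ref{mainsubsec}.
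\end{proof}

\begin{proof}[Proof of Theorem \ref{existth}]
If $(C,D)$ comes from $S_0$ and an alteration $S'_0\to S_0$ solves the problem there, take for $S'$ the reduced closure of a point of the generic fiber of $S'_0\times_{S_0}S\to S$. So we may assume that $S$ is of finite type over $\bfZ$. Let $K$ be a separable closure of $k(\eta)$. Cover $S$ by finitely many affine open sets $\Spec A_i$, and the preimage of each in $C$ by finitely many affine open sets $C_{ij}$.

Let $R$ be a valuation ring of $K$ containing $A_i$. By Proposition \ref{valprop}, each $C_{ij}\otimes_{A_i}R$, with its part of $D$, has a semi-stable $\eta$-modification. These modifications are defined over a finitely generated $A_i$-subalgebra $B\subset R$. Containing $B$ is an open condition on a valuation ring. So by (V4) we can select, for each $i$, finitely many such algebras $B$ so that every valuation ring of $K$ containing $A_i$ contains one of them.

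Let $h_1,\dots,h_N\in K$ be the generators of all the selected algebras. Let $S'$ be the normalization of the closure of the image of
$$(h_1,\dots,h_N):\Spec K\to S\times_\bfZ(\bfP^1_\bfZ)^N.$$
Then $S'$ is proper over $S$, with function field $k(\eta)(h_1,\dots,h_N)$. So $S'\to S$ is a generically \'etale alteration.

Take $s'\in S'$ over $\Spec A_i$, and a valuation ring $R$ of $K$ dominating $\calO_{S',s'}$. It contains one of the algebras $B$ selected for $i$. For each non-zero generator $h$ of $B$, either $h$ or $1/h$ lies in $\calO_{S',s'}$. As $h\in R$, domination forces $h\in\calO_{S',s'}$. So a neighborhood $U$ of $s'$ maps dominantly to $\Spec B$ over $S$, and the curves $C_{ij}\times_SU$ have semi-stable $\eta$-modifications. As $s'$ varies, these curves cover $C\times_SS'$. Proposition \ref{glueprop} now gives the stable $\eta$-modification.
\end{proof}

\appendix
\section{Comparison with other proofs}\label{app}

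\subsection{Temkin's proof}
The table lists the main steps of \cite{Tem} and what takes their place here.

\begin{center}
\begin{tabular}{|p{5.9cm}|p{5.5cm}|}
\hline In \cite{Tem} & In this paper\\
\hline Immediate extensions of degree $p$ and fields of type $4$ (\S6) & Absent over a maximal field; Steps 2 and 3 of Proposition \ref{valprop}\\
\hline Stability for types $2$ and $3$, Grauert--Remmert finiteness, reduced fiber theorem (\S6, \S3.5) & Lemmas \ref{cutlem} and \ref{redlem}\\
\hline Decompletion and induction on height (\S2.2, \S3.5) & Not needed\\
\hline Local uniformization, cofinality of blow ups, gluing (\S4.3, \S4.5) & Proposition \ref{annprop} and Theorem \ref{modelth}\\
\hline Blowing down and minimality over valuation rings, then over a normal base (\S4.4, \S5, Appendix B) & Lemmas \ref{formlem} and \ref{downlem}, directly over a normal base\\
\hline
\end{tabular}
\end{center}

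We bypass Temkin's uniformization theorems for valued fields rather than reprove them. They have applications of their own, and we make no claim about them.

\subsection{Proofs through the stable reduction theorem}
One can also approach Theorem \ref{existth} through moduli spaces of stable pointed curves, as de Jong does for proper curves. That route starts from the stable reduction theorem, which is the difficult part, and it needs the construction of the moduli stacks as well.

Among the proofs of stable reduction, those of Deligne--Mumford \cite{DM}, Artin--Winters \cite{AW} and Saito \cite{Sa} use resolution of surfaces together with Picard groups or \'etale cohomology. Gieseker's proof \cite{Gi} uses geometric invariant theory. The proofs of Bosch--L\"utkebohmert \cite{BL} and van der Put \cite{Put} are rigid analytic and concern height one. They first reach a model with ordinary multiple points and then resolve these.

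Arzdorf and Wewers \cite{ArW} work over a complete discretely valued field. They need Epp's theorem, a Galois cover, an explicit treatment of cyclic covers of prime degree and a separate argument for non-solvable groups. The recent proof of Ducros and Loeser \cite{DL}, also in height one, rests on the model theory of stable completions, the generalized stability theorem and the analytic theory of formal fibers.

Here the semi-stable model is constructed in \S\ref{fieldsec} and \S\ref{curvesec} from (V1)--(V5), Riemann's inequality and general scheme theory. The construction is the same for all heights and residue characteristics, and for covers that are tame, wild or inseparable.

\begin{thebibliography}{GMP}

\bibitem[AW]{AW} M. Artin, G. Winters, {\em Degenerate fibres and stable reduction of curves}, Topology {\bf 10} (1971), 373--383.

\bibitem[ArW]{ArW} K. Arzdorf, S. Wewers, {\em Another proof of the semistable reduction theorem}, arXiv:1211.4624.

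\bibitem[Ba]{Ba} W. Baur, {\em On the elementary theory of pairs of real closed fields II}, J. Symbolic Logic {\bf 47} (1982), 669--679.

\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert, {\em Stable reduction and uniformization of abelian varieties I}, Math. Ann. {\bf 270} (1985), 349--379.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\em Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. {\bf 119} (1995), 361--398.

\bibitem[Bou]{Bou} N. Bourbaki, {\em Alg\`ebre commutative}, Chapitres 5 et 6, Hermann, Paris, 1964.

\bibitem[dJ]{dJ} A. J. de Jong, {\em Families of curves and alterations}, Ann. Inst. Fourier {\bf 47} (1997), 599--621.

\bibitem[DM]{DM} P. Deligne, D. Mumford, {\em The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969), 75--109.

\bibitem[DL]{DL} A. Ducros, F. Loeser, {\em Nash structure of curves over a valued field and tame henselian rationality}, arXiv:2608.00659.

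\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES, 1961--1967.

\bibitem[Gi]{Gi} D. Gieseker, {\em Lectures on moduli of curves}, Tata Institute of Fundamental Research, Bombay, 1982.

\bibitem[Gr]{Gr} B. Green, {\em Recent results in the theory of constant reductions}, J. Th\'eor. Nombres Bordeaux {\bf 3} (1991), 275--310.

\bibitem[GMP]{GMP} B. Green, M. Matignon, F. Pop, {\em On valued function fields I}, Manuscripta Math. {\bf 65} (1989), 357--376.

\bibitem[Kap]{Kap} I. Kaplansky, {\em Maximal fields with valuations}, Duke Math. J. {\bf 9} (1942), 303--321.

\bibitem[Kn]{Kn} F. Knudsen, {\em The projectivity of the moduli space of stable curves II}, Math. Scand. {\bf 52} (1983), 161--199.

\bibitem[Kr]{Kr} W. Krull, {\em Allgemeine Bewertungstheorie}, J. Reine Angew. Math. {\bf 167} (1932), 160--196.

\bibitem[Kuh]{Kuh} F.-V. Kuhlmann, {\em Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. {\bf 362} (2010), 5697--5727.

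\bibitem[Liu]{Liu} Q. Liu, {\em Stable reduction of finite covers of curves}, Compositio Math. {\bf 142} (2006), 101--118.

\bibitem[Put]{Put} M. van der Put, {\em Stable reductions of algebraic curves}, Indag. Math. {\bf 46} (1984), 461--478.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, {\em Crit\`eres de platitude et de projectivit\'e}, Invent. Math. {\bf 13} (1971), 1--89.

\bibitem[Sa]{Sa} T. Saito, {\em Vanishing cycles and geometry of curves over a discrete valuation ring}, Amer. J. Math. {\bf 109} (1987), 1043--1085.

\bibitem[St]{St} The Stacks Project Authors, {\em The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem[Tem]{Tem} M. Temkin, {\em Stable modification of relative curves}, J. Algebraic Geom. {\bf 19} (2010), 603--677; arXiv:0707.3953.

\bibitem[TT]{TT} R. Thomason, T. Trobaugh, {\em Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

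\end{thebibliography}

\end{document}
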